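\documentclass[aps,notitlepage]{revtex4-1}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{Kinetic driving of any signal shape prepares a cat state\\
in a time independent of the particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the preparation of the cat state of a Bose-Hubbard ring whose hopping amplitude oscillates with zero mean. This superposition of condensates at momenta $\pm\pi/2$ has so far been studied mainly by numerical work on a few particles. For a fixed ring whose length is a multiple of four, and for all sufficiently large integer fillings, we prove that a suitably shaped ramp carries the Mott insulator into the cat state in a time that does not depend on the number of particles. The result holds for the full time-dependent dynamics, for every initial phase, and for every waveform, including those without time symmetry. At fixed accuracy, the required frequency and the tolerance to stray on-site potentials are also independent of the particle number. The proof rests on a gap estimate that is uniform along the whole ramp. We also show that a linear ramp to a fixed amplitude needs a time proportional to the particle number.
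\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A fast periodic drive can give a lattice gas a static effective Hamiltonian quite unlike the undriven one \cite{bukov}. The ground state of this Hamiltonian is usually reached by raising the drive slowly from zero. The ramp must be slow on the scale of the effective gap, yet short enough to avoid heating \cite{heinisch,ho}. Both demands tend to become harder as particles are added.

Pieplow, Sols and Creffield introduced kinetic driving, in which the hopping amplitude of a Bose-Hubbard ring oscillates about zero \cite{pieplow18}. Exact diagonalization and an analysis of the strong-driving limit indicated that the resulting superfluid is a cat state with branches at momenta $\pm\pi/2$ \cite{pieplow19}. Mateos, Pieplow, Creffield and Sols then tested its robustness on a ring of eight sites \cite{mateos20}. They concluded that the cat survives changes of the signal as long as the signal is time symmetric. They also found that a linear ramp prepares it from the Mott state, with a quality that depends on the initial phase of the drive. Later work treated the superfluid response at the same system size \cite{mateos23}. These studies leave open how the preparation scales with the particle number $N$. Bogoliubov theory does not settle this, because all its quasiparticle energies vanish at these momenta \cite{pieplow19}.

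Here we answer the question for a fixed ring at large filling $n$. Let $U$ be the interaction, $\omega$ the frequency and $\kappa$ the dimensionless driving amplitude. We prove that the ramp $1+n\kappa(t)=(1-t/\tau)^{-2}$, stopped at an amplitude $\kappa_f$, reaches the cat state in a time less than $\tau$ and with an error of at most
\begin{equation}
C\left[\frac{1}{U\tau}+\frac{U^2\tau}{\omega}(1+n\kappa_f)^{3/2}+\epsilon\tau\right].
\end{equation}
The last term accounts for arbitrary on-site potentials of size $\epsilon$. The constant $C$ does not depend on $N$ or on the initial phase, and no symmetry of the signal is needed. The cat is well formed once $n\kappa_f$ is large, so a given accuracy is reached with the same $\tau$, $\omega$ and $\epsilon$ for all large $N$.

Fast routes to cat states are known in few-mode systems. They use nonlinear evolution, for which the time can even decrease with $N$ \cite{micheli}, counterdiabatic driving \cite{hatomura,dengis24}, or driven tunneling \cite{dengis26}. Those schemes start from a condensate. The present one starts from an insulator, keeps all lattice modes, and controls only a uniform hopping amplitude.

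Section \ref{sec:model} defines the model. In Section \ref{sec:shape} we derive estimates common to all waveforms, and in Section \ref{sec:gap} we use them to bound the gap. Section \ref{sec:phase} deals with the initial phase. The preparation theorem is proved in Section \ref{sec:prep}, and Section \ref{sec:linear} compares it with the linear ramp.

\section{Model}
\label{sec:model}

We take $N=nL$ bosons on a ring of $L$ sites, with $n$ an integer and $L$ a multiple of four. With $\hbar=1$ and $U>0$, the Hamiltonian is
\begin{equation}
\mathcal H(t)=-J(t)K+\frac U2\sum_x n_x(n_x-1)+\sum_x\epsilon_x(t)n_x,\qquad
K=\sum_x\big(a_x^\dagger a_{x+1}+a_{x+1}^\dagger a_x\big),
\label{eq:H}
\end{equation}
where $|\epsilon_x(t)|\le\epsilon$ and
\begin{equation}
J(t)=\omega\,\kappa(t)f(\omega t+\varphi),\qquad 0\le\kappa(t)\le\kappa_0 .
\end{equation}
The bound $\kappa_0$ is arbitrary but fixed. The signal $f$ is any bounded, piecewise continuous, $2\pi$-periodic function with zero mean that does not vanish almost everywhere. Let $F$ be its primitive with zero mean, and $F_1$ a periodic primitive of $F$. We write $\mu$ for the probability distribution of the values of $F$ over a period, and $\sigma^2$ for its variance. Since $F$ is continuous and not constant, the support of $\mu$ is an interval of positive length.

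Define
\begin{equation}
p_x=n_x-n,\qquad p_x(z)=e^{-izK}p_xe^{izK},\qquad h(z)=\sum_xp_x(z)^2 ,
\end{equation}
and $A(t)=\int_0^tJ(t')dt'$. If $\psi(t)$ evolves under \eqref{eq:H}, then $e^{-iA(t)K}\psi(t)$ evolves, up to a phase, under
\begin{equation}
\widetilde{\mathcal H}(t)=\frac U2\,h(A(t))+\sum_x\epsilon_x(t)\,p_x(A(t)).
\label{eq:rot}
\end{equation}
For constant $\kappa$ and $\epsilon=0$, averaging over a period gives
\begin{equation}
H_{\rm eff}=\frac U2H_\kappa,\qquad H_\kappa=\int d\mu(s)\,h(\kappa s).
\label{eq:Heff}
\end{equation}
Up to an additive constant and a conjugation by some $e^{izK}$, this is the effective Hamiltonian of Ref.~\cite{mateos20}, with matrix element $\Gamma(y)=\int d\mu(s)e^{2isy}$.

The reflection $\mathcal P:x\mapsto-x$ commutes with $K$ and $H_\kappa$. Let $E_0\le E_1$ be the two lowest eigenvalues of $H_\kappa$ on states even under $\mathcal P$, and let $\Psi_\kappa$ be a normalized even eigenvector for $E_0$. Thus $\Psi_0$ is the Mott state. We measure the quality of a cat by
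\begin{equation}
M=\frac{n_{\pi/2}-n_{-\pi/2}}{N},
\end{equation}
where $n_{\pm\pi/2}$ are the occupations of the plane waves $a_k=L^{-1/2}\sum_xe^{-ikx}a_x$. The operator $M$ commutes with $K$ and is odd under $\mathcal P$.

Suppose an even state has $\langle M^2\rangle\ge1-\delta$, with $\delta<1$. By Markov's inequality it is, up to a vector of norm at most $\delta^{1/4}$, an equal superposition of a state with at least $(1-\sqrt\delta)N$ bosons at $\pi/2$ and its mirror image. The figure of merit $\chi=\langle n_{\pi/2}^2\rangle$ of Ref.~\cite{mateos20} is then at least $1-\delta$ times its ideal value $N^2/2$.

The natural scales of the problem are
\begin{equation}
g=\kappa n,\qquad G=1+g,\qquad \lambda=G^{1/3},\qquad \ell=G/n=\kappa+1/n,\qquad u=\ln G .
\end{equation}
The letters $C$ and $c$ denote positive constants that depend only on $L$, $f$ and $\kappa_0$, unless stated otherwise. In the proofs we use units with $U=2$.

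\section{Signal shape}
\label{sec:shape}

We first show that, whatever the signal, $H_\kappa$ controls the same family of Hermitian operators,
\begin{equation}
\X=\big\{\ell^{\,j}p_x^{(j)}(z):\ 0\le x<L,\ \ j=0,1,2,\ \ |z|\le S\ell\big\},\qquad
S=\|F\|_\infty+2\|F_1\|_\infty .
\end{equation}
Here $p_x^{(j)}$ is the $j$th derivative with respect to $z$. For $j\ge1$ it is a one-body operator with a bounded matrix, so
\begin{equation}
\|p_x^{(j)}(z)\|\le C_jn\qquad(j\ge1).
\label{eq:onebody}
\end{equation}

\begin{lemma}
\label{lem:X}
For all $n\ge1$, $\kappa\in[0,\kappa_0]$ and $X\in\X$,
\begin{equation}
\|X\psi\|^2\le C\langle\psi,(H_\kappa+1)\psi\rangle .
\label{eq:X}
\end{equation}
A nested commutator of $j\ge2$ members of $\X$ has norm at most $C_jG$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the finite set of differences $2\cos k-2\cos k'$ of lattice momenta. The vector $w(s)=p_x(\kappa s)\psi$ solves the equation $\prod_{\Delta\in\Omega}(\partial_s-i\kappa\Delta)w=0$. Hence
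\[
w(s)=\sum_{i<|\Omega|}w_i(s)\,w^{(i)}(0),
\]
where the scalar fundamental solutions $w_i$, and their derivatives, are continuous in $(s,\kappa)$. This includes $\kappa=0$, where $w_i=s^i/i!$.

The $w_i$ are analytic in $s$ and linearly independent, and the support of $\mu$ is an interval. Their Gram matrix in $L^2(\mu)$ is therefore positive definite, and by continuity it is uniformly so on $[0,\kappa_0]$. For $j\le2$ and $|s|\le S$ we obtain
\[
\|\kappa^jp_x^{(j)}(\kappa s)\psi\|^2\le C\sum_i\|w^{(i)}(0)\|^2\le C\int d\mu\,\|w\|^2\le C\langle\psi,H_\kappa\psi\rangle .
\]
By \eqref{eq:onebody}, replacing $\kappa$ with $\ell$ changes $\kappa^jp_x^{(j)}(\kappa s)$ by an operator of norm at most $C$. This proves \eqref{eq:X}.

Each member of $\X$ is either $p_x$ or zero, plus a one-body operator whose matrix has norm at most $C\ell$. The $p_x$ commute with each other, and $\ell\le\kappa_0+1$. A nested commutator is thus a one-body operator with a matrix of norm at most $C_j\ell$. On $N$ particles its norm is at most $C_j\ell N=C_jLG$.
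\end{proof}

Call an operator \emph{quadratic} if it is a sum or integral of products $XX'$ of members of $\X$, with coefficients of total absolute weight at most $C$. Since $\partial_u=\ell\partial_\kappa$ and $\partial_u\ell=\ell$, the operator $H_\kappa$ and its first two $u$-derivatives are quadratic.

To locate the low-energy states we pass to phase variables. Identify the Fock state with occupations $n+m_x$ with the function $e^{im\cdot\theta}$ on the torus $\T$ of phases $(\theta_x)$ modulo a common shift. The $N$-boson space $\mathcal F$ becomes the subspace of $L^2(\T)$ on which all $m_x\ge-n$. Moreover $p_x=-i\partial_x$, where $\partial_x=\partial/\partial\theta_x$, and the Mott state is the constant function. On $\mathcal F$ we have, exactly,
\begin{equation}
a_y^\dagger a_{y'}=e^{i(\theta_y-\theta_{y'})}\,(n+\rho_{yy'}),
\label{eq:phase}
\end{equation}
with $\rho_{yy}=p_y$ and $n+\rho_{yy'}=\sqrt{(n+p_y+1)(n+p_{y'})}$ for $y\ne y'$. The remainder satisfies
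\begin{equation}
|\rho_{yy'}|\le1+|p|,\qquad \big|\rho_{yy'}-\tfrac12(p_y+p_{y'})\big|\le C(1+|p|^2/n).
\label{eq:rho}
\end{equation}
The first bound holds because a geometric mean lies between its arguments. The second follows from $\frac12(a+b)-\sqrt{ab}=\frac12(\sqrt a-\sqrt b)^2$ and $|\sqrt{n+m}-\sqrt n|\le|m|/\sqrt n$.

Put $\gamma_x=\theta_{x+1}-\theta_x$ and
\[
W=2\sum_x\cos\gamma_x,\qquad \nu_k=\frac1{L^2}\Big|\sum_ye^{i(ky+\theta_y)}\Big|^2 .
\]
Inserting \eqref{eq:phase} into $p_x'(0)=-i\sum_{y=x\pm1}(a_y^\dagger a_x-a_x^\dagger a_y)$ and into $n_k$ gives
\begin{equation}
\|(p_x'(0)-n\,\partial_xW)\psi\|+\|(n_k-N\nu_k)\psi\|\le C\|(1+|p|)\psi\| .
\label{eq:symbols}
\end{equation}
The condensates at $\pm\pi/2$ correspond to the points $\theta^\pm_x=\mp\pi x/2$, which are mirror images. Let $d(\theta)$ be the distance from $\theta$ to the nearer one.

\begin{lemma}
\label{lem:loc}
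Let $\psi\in\mathcal F$ be a unit vector with $\langle H_\kappa\rangle\le\Lambda\lambda^2$. Then, with constants that also depend on $\Lambda$,
\begin{equation}
\|\nabla\psi\|\le C\lambda,\qquad \int d(\theta)|\psi|^2\le\frac C\lambda,\qquad \langle M^2\rangle\ge1-\frac C\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:X} to $p_x$ and to $\ell p_x'(0)$. With \eqref{eq:symbols} and $\ell n=\lambda^3$, this gives
\[
\|\nabla\psi\|\le C\lambda,\qquad \|(\partial_xW)\psi\|\le C\lambda^{-2}.
\]
Let $w=\cos\gamma_x/(\cos^2\gamma_x+\lambda^{-2})^{1/2}$. Then $|w|\le1$, $|\partial_{x+1}w|\le\lambda$ and $|\cos\gamma_x|\le w\cos\gamma_x+\lambda^{-1}$. Since $\partial_{x+1}\partial_xW=2\cos\gamma_x$, integration by parts yields
\[
2\int w\cos\gamma_x\,|\psi|^2=-\int\partial_xW\;\partial_{x+1}\big(w|\psi|^2\big)
\le\|(\partial_xW)\psi\|\,(\lambda+2\|\nabla\psi\|)\le\frac C\lambda .
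\]
Hence the function $\sum_x(|\cos\gamma_x|+|\partial_xW|)$ has mean value at most $C/\lambda$.

Because $\partial_xW=2(\sin\gamma_x-\sin\gamma_{x-1})$, this function vanishes only at $\theta^\pm$. Near these points it grows linearly, through the cosines. It is therefore at least $c\,d(\theta)$ everywhere, which proves the second claim.

Finally, $\widetilde M=\nu_{\pi/2}-\nu_{-\pi/2}$ equals $\pm1$ at $\theta^\pm$, so $0\le1-\widetilde M^2\le Cd(\theta)$. By \eqref{eq:symbols}, $\|(M-\widetilde M)\psi\|\le C\lambda/n\le C/\lambda$. The third claim follows.
\end{proof}

The condition $\nabla W=0$ alone is met by every plane wave. It is the zero-point motion that selects $\theta^\pm$, as in order by disorder \cite{villain}. Commutator estimates of this kind are familiar from Schr\"odinger operators whose potentials have flat directions \cite{simon,helffer}.

\section{Spectral gap}
\label{sec:gap}

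\begin{theorem}
\label{thm:gap}
There is an $n_0$, depending only on $L$, $f$ and $\kappa_0$, such that for all $n\ge n_0$ and all $\kappa\in[0,\kappa_0]$,
\begin{equation}
E_0\le C(1+\kappa n)^{2/3},\qquad E_1-E_0\ge c\,(1+\kappa n)^{2/3}.
\label{eq:gap}
\end{equation}
In the state $\Psi_\kappa$ one has $\langle M^2\rangle\ge1-C(1+\kappa n)^{-1/3}$.
\end{theorem}

\begin{proof}
The last statement follows from \eqref{eq:gap} and Lemma \ref{lem:loc}. To prove \eqref{eq:gap}, it suffices to show that every sequence $(n,\kappa)$ with $n\to\infty$ has a subsequence on which $E_0/\lambda^2$ is bounded and $(E_1-E_0)/\lambda^2$ stays away from zero. We may assume that $\kappa\to\kappa_*$ and $g\to g_*\in[0,\infty]$.

In each of the two cases below we choose a Hilbert space with a dense set $\mathcal D$ of test functions, and an $n$-dependent contraction $I$ from that space into $L^2(\T)$. For large $n$, $I$ is isometric on any given finite-dimensional subspace of $\mathcal D$. Let $\xi_n$ be the projection of $I\xi$ onto $\mathcal F$. We find symmetric first-order operators $Y_x(s)$ such that, for $\xi\in\mathcal D$,
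\begin{equation}
\|\xi_n-I\xi\|\to0,\qquad \|\lambda^{-1}p_x(\kappa s)\xi_n-IY_x(s)\xi\|\to0,
\label{eq:test}
\end{equation}
uniformly for $s$ in the support of $\mu$. The limiting energy is then the form
\[
q(\xi)=\int d\mu(s)\sum_x\|Y_x(s)\xi\|^2 .
\]

\emph{The case $g_*<\infty$.} Take $I=1$ on $L^2(\T)$, and let $\mathcal D$ consist of the trigonometric polynomials. By \eqref{eq:onebody},
\[
p_x(\kappa s)=p_x+\kappa s\,p_x'(0)+O(\kappa^2n),
\]
and $\kappa^2n=\kappa g\to0$. By \eqref{eq:symbols}, Eq.~\eqref{eq:test} holds with $Y_x(s)=(1+g_*)^{-1/3}(p_x+g_*s\,\partial_xW)$. Since $\mu$ has zero mean, $q$ is the form of $(1+g_*)^{-2/3}$ times
\begin{equation}
-\nabla^2+\sigma^2g_*^2\,|\nabla W|^2 .
\label{eq:rotor}
\end{equation}

\emph{The case $g_*=\infty$.} Take two copies of $L^2(\mathbb V)$, where $\mathbb V=\{v\in\mathbb R^L:\sum_xv_x=0\}$, and let $\mathcal D$ consist of smooth functions with compact support. The map $I$ places the first copy at $\theta=\theta^++v/\lambda$, for $|v|\le\lambda$, with the normalization that preserves the norm. It places the second copy at the mirror image. These two balls are disjoint, and by reflection it suffices to treat the first.

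We have $\||p|^jI\xi\|\le C_{j,\xi}\lambda^j$ and $\lambda\le Cn^{1/3}$. The projection onto $\mathcal F$ removes only components with $|m|>n$. It therefore changes $I\xi$ and its derivatives by less than any power of $1/n$.

Set $a_x=i^xb_x$, which is consistent on the ring because four divides $L$. Then
\[
e^{-izK}b_xe^{izK}=\sum_yR_{xy}b_y,\qquad R=e^{zD},\qquad (Dv)_x=v_{x-1}-v_{x+1}.
\]
The matrix $R$ is real and orthogonal, and its rows sum to one. With $z=\kappa s$, Eq.~\eqref{eq:phase} gives
\begin{equation}
p_x(z)=n\sum_{y\ne y'}R_{xy}R_{xy'}\Big[\cos\frac{v_y-v_{y'}}\lambda-1\Big]
+\sum_{y,y'}R_{xy}R_{xy'}\,e^{i(v_y-v_{y'})/\lambda}\rho_{yy'} .
\label{eq:expand}
\end{equation}
Divide by $\lambda$ and apply this to $\xi_n$. In the first sum $R_{xy}R_{xy'}=O(\kappa)$. Expanding the cosine therefore gives multiplication by
\[
\ell^{-1}\big[(Rv)_x^2-(Rv^2)_x\big]+O(\lambda^{-2}),
\]
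where $v^2$ is taken componentwise. By \eqref{eq:rho}, the second sum gives $(-iR\nabla_v)_x$ with an error $O(\lambda^{-1}+\lambda/n)$. Since $\kappa/\ell\to1$, Eq.~\eqref{eq:test} holds with
\begin{equation}
Y(s)=R\,(-i\nabla+\nabla\beta_s),\qquad
\beta_s(v)=\frac1{3\kappa_*}\sum_x\big[(Rv)_x^3-v_x^3\big],\qquad R=e^{\kappa_*sD}.
\end{equation}
For $\kappa_*=0$, $\beta_s$ is defined by its limit. The gradient of $\beta_s$ in $\mathbb R^L$ already lies in $\mathbb V$, because $R$ preserves lengths and sums.

Let $\bar\beta=\int d\mu\,\beta_s$. Using the orthogonality of $R$ and separating the mean over $s$, we find on each copy
\[
q(\xi)=\|(-i\nabla+\nabla\bar\beta)\xi\|^2+\int Q\,|\xi|^2,\qquad
Q=\int d\mu(s)\,|\nabla\beta_s-\nabla\bar\beta|^2 .
\]
Multiplication by $e^{i\bar\beta}$ turns this into the form of
\begin{equation}
-\nabla^2+Q(v),
\label{eq:quartic}
\end{equation}
where $Q$ is a nonnegative homogeneous quartic polynomial.

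The operator \eqref{eq:quartic} has discrete spectrum. Indeed, apply Lemma \ref{lem:loc} to $\xi_n$ and let $n\to\infty$. This bounds $\|\nabla\xi\|$ and $\int|v||\xi|^2$ uniformly over unit vectors $\xi\in\mathcal D$ with $q(\xi)\le\Lambda$. By Rellich's theorem these vectors form a precompact set.

\emph{Convergence of the eigenvalues.} In both cases $\mathcal D$ is a form core, as it is for any such Schr\"odinger operator with a continuous nonnegative potential. By \eqref{eq:test} and the min-max principle, the upper limit of each eigenvalue of $H_\kappa/\lambda^2$ is at most the corresponding eigenvalue of $q$.

Conversely, let $\psi_n\in\mathcal F$ be unit vectors with $\langle H_\kappa\rangle\le\Lambda\lambda^2$. By Lemma \ref{lem:loc}, their weight outside the range of $I$ tends to zero. The same lemma and Rellich's theorem show that, along a subsequence, $I^\dagger\psi_n$ converges in norm to a unit vector $\psi_*\in H^1$. For $\xi\in\mathcal D$, Eq.~\eqref{eq:test} gives
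\[
\langle I\xi,\lambda^{-1}p_x(\kappa s)\psi_n\rangle
=\langle\lambda^{-1}p_x(\kappa s)\xi_n,\psi_n\rangle\to\langle Y_x(s)\xi,\psi_*\rangle .
\]
Thus $\|Y_x(s)\psi_*\|\le\liminf\|\lambda^{-1}p_x(\kappa s)\psi_n\|$. Fatou's lemma gives $q(\psi_*)\le\liminf\langle\psi_n,H_\kappa\psi_n\rangle/\lambda^2$.

Apply this to linear combinations of the lowest eigenvectors of $H_\kappa$, whose limits remain orthonormal. The min-max principle then gives the opposite inequality. Hence the eigenvalues of $H_\kappa/\lambda^2$ converge, with multiplicity, to those of $q$.

\emph{The even sector.} The lowest eigenvalue of a Schr\"odinger operator with a continuous nonnegative potential on $\T$ or $\mathbb V$ is simple, and its eigenfunction is positive \cite{reed}. If $g_*<\infty$, the limiting levels are therefore $e_0<e_1\le\cdots$, and the lowest one is even. Even test functions give $E_0/\lambda^2\to e_0$, while $\liminf E_1/\lambda^2\ge e_1$.

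If $g_*=\infty$, the two copies give the levels $e_0=e_0<e_1\le\cdots$. Test functions $(\xi,\pm\xi)$ show that one even and one odd level tend to $e_0$. So again $E_0/\lambda^2\to e_0$ and $\liminf E_1/\lambda^2\ge e_1$. In both cases $e_1>e_0$, which completes the proof.
\end{proof}

For large $g$, the proof shows that $\Psi_\kappa$ is the even member of the ground doublet. The quartic operator \eqref{eq:quartic} takes the place of the vanishing Bogoliubov Hamiltonian.

The proof also allows us to compare signals. As $n\to\infty$ at fixed $g$, $\Psi_\kappa$ converges to the ground state of \eqref{eq:rotor}, whose potential is of Kapitza type \cite{citro}. In this limit the waveform enters only through the product $\sigma g$. For the four signals of unit amplitude in Ref.~\cite{mateos20}, direct integration gives
\begin{equation}
\sigma^2=\frac{\pi^2}{12}\ \text{(square)},\qquad \frac12\ \text{(cosine)},\qquad
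\frac{\pi^2}{30}\ \text{(triangle)},\qquad \frac{\pi^2}{45}\ \text{(sawtooth)}.
\end{equation}
Thus, in this limit, the sawtooth produces exactly the same state as the square wave once its amplitude is raised by a factor $\sqrt{15}/2\approx1.94$. Its lack of symmetry plays no role.

\section{Initial phase}
\label{sec:phase}

We now relate the driven dynamics to $H_\kappa$ when the amplitude varies. For a twice continuously differentiable ramp with $\kappa(0)=0$, two integrations by parts give
\begin{equation}
|A(t)-\kappa(t)F(\omega t+\varphi)|\le\frac{\|F_1\|_\infty}{\omega}
\Big(|\dot\kappa(0)|+|\dot\kappa(t)|+\int_0^t|\ddot\kappa|\,dt'\Big).
\label{eq:A}
\end{equation}
Write $h_t=h(\kappa(t)F(\omega t+\varphi))$, and introduce the usual first-order averaging correction \cite{bukov},
\begin{equation}
Z(u,\alpha)=\int_0^\alpha\big[h(\kappa F(\alpha'))-H_\kappa\big]\,d\alpha' .
\end{equation}
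It is periodic in $\alpha$, and both $Z$ and $Z'=\partial_uZ$ are quadratic. With $\alpha=\omega t+\varphi$, any differentiable vector $\Phi(t)$ satisfies
\begin{equation}
(i\partial_t-h_t)\Big(1-\frac{iZ}\omega\Big)\Phi=(i\partial_t-H_\kappa)\Phi
+\frac1\omega\big(\dot uZ'\Phi+Z\dot\Phi+ih_tZ\Phi\big).
\label{eq:avg}
\end{equation}
We will use this together with Duhamel's formula: the distance between an approximate and an exact solution grows by at most the time integral of the norm of the residual.

\begin{proposition}
\label{prop:phase}
Fix any integer filling $n\ge1$, a ramp $\kappa(t)$ as above of any finite duration, and $\epsilon=0$. As $\omega\to\infty$, the mean value of any observable that commutes with $K$ differs by $O(1/\omega)$ from its value under the evolution generated by $H_{\rm eff}(\kappa(t))$, which does not depend on $\varphi$. If the amplitude is instead held at $\kappa(t_j)$ between the times $t_j=2\pi j/\omega$ and $t_{j+1}$, the same holds with the generator
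\begin{equation}
H_{\rm eff}(\kappa(t))+\dot\kappa(t)F(\varphi)K .
\label{eq:stair}
\end{equation}
The constants here may depend on $n$ and on the ramp.
\end{proposition}

\begin{proof}
All operators are bounded at fixed $n$. The first claim follows from \eqref{eq:rot}, \eqref{eq:A} and \eqref{eq:avg}.

For the stepped ramp, each complete period contributes nothing to $A$, so
\[
A(t)=\kappa(t)\,[F(\omega t+\varphi)-F(\varphi)]+O(1/\omega).
\]
Multiply the rotating-frame state by $e^{-i\kappa(t)F(\varphi)K}$. Its generator becomes $h_t+\dot\kappa F(\varphi)K+O(1/\omega)$, and \eqref{eq:avg} applies as before.
\end{proof}

Reference \cite{mateos20} attributed the observed dependence on $\varphi$ to the finite ramp time. For a smooth ramp, Proposition \ref{prop:phase} shows that a finite ramp time alone cannot produce it. A stepped ramp can. For the cosine signal the extra hopping in \eqref{eq:stair} is proportional to $\dot\kappa\sin\varphi$, which is consistent with the reported trends. We have not determined whether this mechanism or the finite frequency accounts for those data.

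\section{Adiabatic state preparation}
\label{sec:prep}

By Theorem \ref{thm:gap} the gap grows along the ramp, so the ramp can accelerate. Matching the speed to the gap is the idea of local adiabatic evolution \cite{roland}. Here the gap grows fast enough for the total time to stay bounded.

\begin{theorem}
\label{thm:main}
Let $n\ge n_0$ and $0<\kappa_f\le\kappa_0$. Let $\psi(t)$ evolve under \eqref{eq:H} from the Mott state, with
\begin{equation}
1+n\kappa(t)=(1-t/\tau)^{-2},
\label{eq:ramp}
\end{equation}
until the time $t_f<\tau$ at which $\kappa=\kappa_f$. Put $G_f=1+n\kappa_f$ and
\begin{equation}
\eta=\frac1{U\tau}+\frac{U^2\tau}{\omega}\,G_f^{3/2}+\epsilon\tau .
\end{equation}
Then, for all $\tau,\omega>0$, all $\varphi$ and all potentials bounded by $\epsilon$,
\begin{equation}
\min_{\alpha\in\mathbb R}\big\|\psi(t_f)-e^{i\alpha}e^{iA(t_f)K}\Psi_{\kappa_f}\big\|\le C\eta,
\qquad
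\langle M^2\rangle_{t_f}\ge1-C\big(G_f^{-1/3}+\eta\big).
\label{eq:main}
\end{equation}
The constant $C$ depends only on $L$, $f$ and $\kappa_0$.
\end{theorem}

The factor $e^{iAK}$ is the micromotion. It preserves both the reflection parity and the momentum distribution.

Adiabatic bounds that involve the operator norm of $\dot H$ \cite{jansen} would grow with $N$. We use relative bounds instead, in the spirit of Ref.~\cite{mozgunov}. Write $H=H_\kappa$, $E=E_0$ and $\Psi=\Psi_\kappa$, and let primes denote $u$-derivatives. Choose the phase of $\Psi$ so that $\langle\Psi,\Psi'\rangle=0$. Let $\zeta$ be the even solution of $(H-E)\zeta=\Psi'$ that is orthogonal to $\Psi$. Define $B=(H+\lambda^2)^{1/2}$ and the norms
\begin{equation}
|\psi|_j=\max_{0\le i\le j}\ \sup_{X_1,\dots,X_i\in\X}G^{-i/2}\,\|X_1\cdots X_i\psi\| .
\end{equation}
Any quadratic operator $\mathcal Q$ satisfies
\begin{equation}
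\|B^{-1}\mathcal QB^{-1}\|\le C,\qquad |\mathcal Q\psi|_j\le CG\,|\psi|_{j+2}.
\label{eq:quad}
\end{equation}
The first bound follows from Lemma \ref{lem:X}, and the second from the definition.

\begin{lemma}
\label{lem:reg}
For $n\ge n_0$, each of the vectors $\psi=\Psi,\ \Psi',\ \Psi'',\ \lambda^2\zeta,\ \lambda^2\zeta'$ satisfies $\|B\psi\|\le C\lambda$ and $|\psi|_j\le C_j$ for every $j$.
\end{lemma}

\begin{proof}
Besides $(H-E)\Psi=0$ and $(H-E)\zeta=\Psi'$, differentiation gives
\begin{equation}
\begin{aligned}
(H-E)\Psi'&=-(H'-E')\Psi,\\
(H-E)\Psi''&=-2(H'-E')\Psi'-(H''-E'')\Psi,\\
(H-E)\zeta'&=\Psi''-(H'-E')\zeta ,
\end{aligned}
\label{eq:chain}
\end{equation}
together with $\langle\Psi,\Psi''\rangle=-\|\Psi'\|^2$ and $\langle\Psi,\zeta'\rangle=-\langle\Psi',\zeta\rangle$.

Expanding an even vector $\psi$ in eigenvectors of $H$ and using Theorem \ref{thm:gap}, we get
\[
\|B\psi\|\le C\big(\|B^{-1}(H-E)\psi\|+\lambda|\langle\Psi,\psi\rangle|\big).
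\]
We apply this repeatedly, with \eqref{eq:quad} and $\|B^{-1}\|\le1/\lambda$. First, $\|B\Psi\|\le C\lambda$, so $|E'|\le C\lambda^2$ and $\|B\Psi'\|\le C\lambda$. Next, $E''=\langle\Psi,H''\Psi\rangle+2\,{\rm Re}\langle\Psi,H'\Psi'\rangle$ is at most $C\lambda^2$ in modulus, so $\|B\Psi''\|\le C\lambda$. Finally we obtain $\|B\zeta\|\le C/\lambda$ and then $\|B\zeta'\|\le C/\lambda$. In particular, all five vectors have norm at most $C$.

For the higher norms, let $\mathbf X$ be a product of $j$ members of $\X$, and let $X\in\X$. Lemma \ref{lem:X} gives
\[
\|X\mathbf X\psi\|^2\le C\|\mathbf X\psi\|\,\big(\|\mathbf X(H+1)\psi\|+\|[H,\mathbf X]\psi\|\big).
\]
Each term of $[H,\mathbf X]$ contains $j$ members of $\X$ and one commutator. Moving the commutator to the left produces nested commutators followed by at most $j$ members of $\X$. By Lemma \ref{lem:X}, $\|[H,\mathbf X]\psi\|\le C_jG^{1+j/2}|\psi|_j$.

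Since $E+1\le CG$, it follows that $|\psi|_{j+1}\le C_j\big(|\psi|_j+G^{-1}|(H-E)\psi|_j\big)$. By induction,
\[
|\psi|_j\le C_j\big(\|\psi\|+G^{-1}|(H-E)\psi|_j\big).
\]
Apply this to $\Psi,\Psi',\Psi'',\zeta,\zeta'$ in turn, using \eqref{eq:quad}, \eqref{eq:chain} and $\lambda^2\le G$.
\end{proof}

The adiabatic solution with its first correction \cite{kato,jansen} is
\begin{equation}
\Phi(t)=e^{-i\int_0^tE\,dt'}\,(\Psi+i\dot u\,\zeta).
\end{equation}
Direct substitution gives $(i\partial_t-H)\Phi=-e^{-i\int E}(\ddot u\,\zeta+\dot u^2\zeta')$. By Lemma \ref{lem:reg}, for any smooth ramp,
\begin{equation}
\|\Phi-e^{-i\int E}\Psi\|\le\frac{C|\dot u|}{\lambda^2},\qquad
\|(i\partial_t-H)\Phi\|\le\frac{C(|\ddot u|+\dot u^2)}{\lambda^2}.
\label{eq:adiab}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\tau\ge2$ and $\tau G_f^{3/2}\le\omega$. Otherwise $\eta\ge1/4$, and the claims are trivial. For the ramp \eqref{eq:ramp},
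\begin{equation}
\dot u=\frac{2G^{1/2}}\tau,\qquad \ddot u=\frac{2G}{\tau^2},\qquad
\int_0^{t_f}\lambda\,dt\le3\tau,\qquad \int_0^{t_f}G^2\,dt\le\frac\tau3\,G_f^{3/2}.
\label{eq:int}
\end{equation}
In particular $\dot u\le G^{1/2}\le\omega$. Lemma \ref{lem:reg} then gives $|\Phi|_j\le C_j$, $|\dot\Phi|_j\le C_jG$ and $\|B\Phi\|\le C\lambda$.

Our approximate solution for the generator \eqref{eq:rot} is
\[
\widehat\Phi=(1-iZ/\omega)\Phi .
\]
By \eqref{eq:quad}, $|\widehat\Phi-\Phi|_j\le C_jG/\omega$, and hence $|\widehat\Phi|_j\le C_j$. The residual $(i\partial_t-\widetilde{\mathcal H})\widehat\Phi$ has four parts.

(i) By \eqref{eq:adiab} and \eqref{eq:int}, the first term on the right of \eqref{eq:avg} has norm at most $C\lambda/\tau^2$.

(ii) The operators $Z$, $Z'$ and $h_t$ are quadratic. By \eqref{eq:quad}, the remaining terms of \eqref{eq:avg} have norm at most $CG^2/\omega$.

(iii) We must replace $h_t$ by $h(A)$. The ramp is convex and $\dot\kappa=\ell\dot u$, so \eqref{eq:A} gives
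\[
|A-\kappa F|\le2\|F_1\|_\infty\,\ell\,\dot u/\omega\le2\|F_1\|_\infty\,\ell .
\]
Every $z$ between $\kappa F$ and $A$ thus has $|z|\le S\ell$, and for such $z$ the operator $\ell\,dh/dz$ is quadratic. Therefore $\|(h(A)-h_t)\widehat\Phi\|\le CG\dot u/\omega\le CG^2/\omega$.

(iv) The potentials contribute $\sum_x\epsilon_xp_x(A)\widehat\Phi$, where $p_x(A)\in\X$. Its norm is at most
\[
C\epsilon\big(\|B\Phi\|+G^{1/2}|\widehat\Phi-\Phi|_1\big)\le C\epsilon\,(\lambda+G^{3/2}/\omega)\le C\epsilon\lambda .
\]

By \eqref{eq:int}, the time integral of the four parts is at most $C\eta$. At $t=0$ and at $t=t_f$, the vector $\widehat\Phi$ is within $C(1/\tau+G_f/\omega)\le C\eta$ of $\Psi$, up to a phase. Duhamel's formula now gives the first inequality in \eqref{eq:main}. The second follows from Theorem \ref{thm:gap}, because $M$ commutes with $K$ and $\|M\|\le1$.
\end{proof}

The theorem has two useful regimes. If $\kappa_f$ is fixed, as in Ref.~\cite{mateos20}, the time remains of order $1/U$ and the intrinsic error $G_f^{-1/3}$ vanishes as $n\to\infty$. The frequency we require then grows as $n^{3/2}$.

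If instead an accuracy $\delta<1$ is fixed, we may choose
\begin{equation}
1+n\kappa_f=\delta^{-3},\qquad \tau=\frac1{U\delta},\qquad \omega=U\delta^{-13/2},\qquad \epsilon\le U\delta^2 .
\end{equation}
Both errors in \eqref{eq:main} are then at most $C\delta$, for every $n\ge\max(n_0,\delta^{-3}/\kappa_0)$. Only the amplitude has to be adjusted to the particle number, and it decreases as $1/N$.

\section{Linear ramp}
\label{sec:linear}

The cat forms at $\kappa\sim1/n$. A linear ramp to a fixed amplitude crosses this region in a fraction $1/n$ of its duration. The next result shows that this costs a factor $n$ in time. We state it in the high-frequency limit of Proposition \ref{prop:phase}.

\begin{theorem}
\label{thm:linear}
Fix $\kappa_f\in(0,\kappa_0]$, and let the Mott state evolve under $H_{\rm eff}$ with $\kappa(t)=\kappa_ft/\tau$ for $0\le t\le\tau$. For $n\ge n_0$, the final state is within $C\kappa_fn/(U\tau)$ of $\Psi_{\kappa_f}$, up to a phase. Conversely, if $n\to\infty$ with $U\tau\ge1$ and $U\tau/n\to0$, the overlap of the final state with $\Psi_{\kappa_f}$ tends to zero.
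\end{theorem}

\begin{proof}
Here $G=1+rt$ with $r=\kappa_fn/\tau$, so $\dot u=r/G$ and $\ddot u=-\dot u^2$. Let $t_1\le\tau$, with corresponding values $\kappa_1$ and $G_1$. By \eqref{eq:adiab}, the solution $\psi_1(t)$ with $\psi_1(t_1)=\Psi_{\kappa_1}$ ends within $CrG_1^{-5/3}$ of $\Psi_{\kappa_f}$, up to a phase. Taking $t_1=0$ proves the first claim.

For the second claim, $r\to\infty$ and $r\le Cn$. Fix a large $\Lambda$ and choose $G_1=\Lambda r^{3/5}$. Then $t_1\le\Lambda r^{-2/5}<\tau$ for large $n$, and $\psi_1(\tau)$ is within $C\Lambda^{-5/3}$ of $\Psi_{\kappa_f}$. By unitarity it suffices to show that, for each fixed $\Lambda$, the overlap of $\psi_1(0)$ with the Mott state tends to zero.

We first bound $\mathcal E(t)=\langle\psi_1,(H_\kappa+1)\psi_1\rangle$ for $t\le t_1$. By \eqref{eq:onebody},
\[
p_x'(\kappa s)=p_x'(0)+O(\kappa n),\qquad \int d\mu(s)\,s\,p_x(\kappa s)=\sigma^2\kappa\,p_x'(0)+O(\kappa^2n).
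\]
Lemma \ref{lem:X} bounds both $\|p_x(\kappa s)\psi_1\|$ and $\kappa\|p_x'(0)\psi_1\|$ by $C\sqrt{\mathcal E}$. Hence
\[
\langle\partial_\kappa H_\kappa\rangle
=2\,{\rm Re}\sum_x\int d\mu(s)\,s\,\langle p_x(\kappa s)\psi_1,p_x'(\kappa s)\psi_1\rangle
\ge2\sigma^2\kappa\sum_x\|p_x'(0)\psi_1\|^2-C\kappa n\sqrt{\mathcal E}.
\]
Since $\dot{\mathcal E}=\dot\kappa\langle\partial_\kappa H_\kappa\rangle$, integrating backward from $t_1$ gives
\[
\sqrt{\mathcal E(t)}\le C\big(G_1^{1/3}+\kappa_1^2n\big)\le C\big(G_1^{1/3}+G_1^2/n\big)\le C_\Lambda r^{1/5}.
\]

Now let $\mathcal N=(n_{\pi/2}+n_{-\pi/2})/N$, so that $M^2\le\mathcal N\le1$. By Theorem \ref{thm:gap}, $\langle1-\mathcal N\rangle\le C_\Lambda r^{-1/5}$ at time $t_1$. Also $\|[p_x(z),\mathcal N]\|\le C$, which implies $|d\langle\mathcal N\rangle/dt|\le C\sqrt{\mathcal E}$. At time zero, therefore,
\[
\|(1-\mathcal N)\psi_1(0)\|^2\le\langle1-\mathcal N\rangle\le C_\Lambda\big(r^{-1/5}+t_1r^{1/5}\big)\to0 .
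\]
By \eqref{eq:symbols}, it follows that $\langle\psi_1(0),(1-\nu_{\pi/2}-\nu_{-\pi/2})\xi\rangle\to0$ for every trigonometric polynomial $\xi$. The factor $1-\nu_{\pi/2}-\nu_{-\pi/2}$ is a nonzero trigonometric polynomial, so it vanishes only on a set of measure zero. These test vectors are thus dense in $L^2(\T)$, and $\psi_1(0)$ tends weakly to zero. In particular, so does its overlap with the constant function, which is the Mott state.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We have proved that kinetic driving turns a Mott insulator at large filling into a cat state of condensates at $\pm\pi/2$, for every waveform and every initial phase. The time symmetry that appeared necessary for a robust cat in Ref.~\cite{mateos20} is not needed in this regime. The gap in the even sector is at least of order $U(1+\kappa n)^{2/3}$ throughout the ramp. A ramp adapted to this gap takes a time of order $1/U$, while the linear ramp to the same fixed amplitude needs a time of order $n/U$. At fixed accuracy, the required frequency and the tolerated on-site potentials do not depend on the particle number either.

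The constants and the threshold $n_0$ come from a compactness argument. They are not explicit, and they depend on $L$. Theorems \ref{thm:gap}--\ref{thm:linear} therefore make no claim about unit filling or about the limit $L\to\infty$. The prepared state is the interacting cat $\Psi_\kappa$, whose branches have condensate fraction close to one; it is not the ideal NOON state. We do not claim that the time or the frequency is optimal among all protocols.

A flux per link that is a multiple of $2\pi/L$ can be removed by a gauge transformation, so the results carry over with shifted momenta. Other values of the flux, and particle losses, are not treated here.

\begin{thebibliography}{99}
\bibitem{bukov} M. Bukov, L. D'Alessio, and A. Polkovnikov, Adv. Phys. \textbf{64}, 139 (2015).
\bibitem{heinisch} C. Heinisch and M. Holthaus, \emph{Adiabatic preparation of Floquet condensates}, arXiv:1605.08199.
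\bibitem{ho} W. W. Ho and D. A. Abanin, \emph{Quasi-adiabatic dynamics and state preparation in Floquet many-body systems}, arXiv:1611.05024.
\bibitem{pieplow18} G. Pieplow, F. Sols, and C. E. Creffield, \emph{Generation of atypical hopping and interactions by kinetic driving}, arXiv:1706.04864.
\bibitem{pieplow19} G. Pieplow, C. E. Creffield, and F. Sols, \emph{Protected cat states from kinetic driving of a boson gas}, arXiv:1905.13596.
\bibitem{mateos20} J. Mateos, G. Pieplow, C. Creffield, and F. Sols, \emph{Cat states in a driven superfluid: role of signal shape and switching protocol}, arXiv:2005.05181.
\bibitem{mateos23} J. Mateos, C. Creffield, and F. Sols, \emph{Superfluidity from correlations in driven boson systems}, arXiv:2212.12881.
\bibitem{micheli} A. Micheli, D. Jaksch, J. I. Cirac, and P. Zoller, Phys. Rev. A \textbf{67}, 013607 (2003).
\bibitem{hatomura} T. Hatomura, \emph{Shortcuts to adiabatic cat-state generation in bosonic Josephson junctions}, arXiv:1709.02676.
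\bibitem{dengis24} S. Dengis, S. Wimberger, and P. Schlagheck, \emph{Accelerated creation of NOON states with ultracold atoms via counterdiabatic driving}, arXiv:2406.17545.
\bibitem{dengis26} S. Dengis, N. Dupont, P. Schlagheck, and N. Goldman, \emph{Vortex NOON states for rotation sensing}, arXiv:2606.29509.
\bibitem{villain} J. Villain, R. Bidaux, J.-P. Carton, and R. Conte, J. Physique \textbf{41}, 1263 (1980).
\bibitem{simon} B. Simon, Ann. Phys. (N.Y.) \textbf{146}, 209 (1983).
\bibitem{helffer} B. Helffer and A. Mohamed, Ann. Inst. Fourier \textbf{38}, no.~2, 95 (1988).
\bibitem{reed} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators} (Academic Press, 1978), Sec.~XIII.12.
\bibitem{citro} R. Citro, E. G. Dalla Torre, L. D'Alessio, A. Polkovnikov, M. Babadi, T. Oka, and E. Demler, \emph{Dynamical stability of a many-body Kapitza pendulum}, arXiv:1501.05660.
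\bibitem{roland} J. Roland and N. J. Cerf, Phys. Rev. A \textbf{65}, 042308 (2002).
\bibitem{jansen} S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. \textbf{48}, 102111 (2007).
\bibitem{mozgunov} E. Mozgunov and D. A. Lidar, \emph{Quantum adiabatic theorem for unbounded Hamiltonians with a cutoff and its application to superconducting circuits}, arXiv:2011.08116.
\bibitem{kato} T. Kato, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950).
\end{thebibliography}

\end{document}
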